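\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\model}{\omega_{(\beta),\varepsilon}}

\title[Conical ALE Calabi-Yau metrics]{ALE Calabi-Yau metrics with cone singularities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of de Borbon and Spotti on ALE Calabi-Yau metrics with cone singularities along the exceptional divisor of a resolution of $\C^n/\Gamma$. The metric is a limit of solutions of smooth Dirichlet problems. Two explicit radial barriers give the uniform bound and the optimal decay at once, and the cone singularities are obtained by estimating the diagonal entries of the metric in coordinate charts. No weighted spaces, conical Schauder estimates or curvature bounds are used.
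\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a finite group $\Gamma\subset U(n)$ whose action on $\C^n\setminus\{0\}$ is free. Consider a resolution $\pi:X\to\C^n/\Gamma$ whose exceptional set $E=\bigcup_{j=1}^NE_j$, the fibre over the singular point, is a simple normal crossing divisor. We identify $X\setminus E$ with $(\C^n\setminus\{0\})/\Gamma$. We write $r$ for the Euclidean norm and $dd^c=\frac i2\partial\bar\partial$, so that the flat metric $g_C$ has K\"ahler form $\omega_C=dd^cr^2$. The standing hypothesis is that the discrepancies are negative:
\begin{equation}\label{angles}
K_X=\sum_{j=1}^N(\beta_j-1)E_j,\qquad 0<\beta_j<1 .
\end{equation}
In analytic terms, if $s_j$ is a section of a Hermitian line bundle that cuts out $E_j$, then $\mu:=\omega_C^n$ is $\prod_j|s_j|^{2\beta_j-2}$ times a smooth positive volume form on $X$. The $\beta_j$ are rational, because a power of the standard holomorphic volume form is $\Gamma$-invariant. Put $\alpha_0=\min\{1,\beta_1^{-1}-1,\dots,\beta_N^{-1}-1\}$.

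Our purpose is to give a new proof of the main result of \cite{dBS}.

\begin{theorem}[de Borbon--Spotti]\label{main}
Under hypothesis \eqref{angles}, every K\"ahler class in $H^2(X,\R)$ contains exactly one Ricci-flat K\"ahler metric $g$ that has cone angle $2\pi\beta_j$ along each $E_j$ and satisfies
\begin{equation}\label{decay}
|\nabla^k_{g_C}(g-g_C)|_{g_C}=O(r^{-2n-k})\quad\text{as }r\to\infty,\qquad\text{for all }k\ge0 .
\end{equation}
Its local potentials are of class $C^{2,\alpha}$, in the conical sense, for every $0<\alpha<\alpha_0$.
\end{theorem}

The proof in \cite{dBS} adapts Joyce's continuity method \cite{Joyce} to weighted conical H\"older spaces. It needs the Schauder theory of Guo and Song \cite{GS}, the weighted theory of the Laplacian, a reference metric with bisectional curvature bounded above, a perturbation of that metric to one with bounded Ricci curvature, and two global Moser iterations. None of these is needed below. We solve a smooth Dirichlet problem on a large ball and pass to the limit, using two observations.

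\begin{itemize}
\item A K\"ahler metric on $X$ has a global plurisubharmonic potential on $\C^n$, with a pole at the origin that records its class. The potentials of the approximate solutions lie above Calabi's radial solution and below a radial solution of Poisson's equation. Both barriers are $r^2+O(r^{2-2n})$, which is already the rate in \eqref{decay}.
\item In coordinates adapted to $E$, each diagonal entry of the metric, multiplied by its natural weight, satisfies a differential inequality in which the singular terms cancel. Taking the maximum over finitely many charts gives the cone singularities, with no curvature computation.
\end{itemize}

From the theory of the complex Monge-Amp\`ere equation we quote only three general results about smooth solutions: solvability of the Dirichlet problem, the Evans-Krylov estimate, and Savin's small perturbation theorem. H\"older continuity along $E$ is proved directly from the classical theory of equations in divergence form.

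Many of the ingredients have precedents. Exhaustion with radial barriers is a familiar method for the real Monge-Amp\`ere equation \cite{CL,BLZ}, and Wang \cite{Wang} applied Savin's theorem at infinity to the complex one. Liu \cite{Liu} recently obtained smooth complete Calabi-Yau metrics, with very general asymptotic cones, as limits of Ricci-flat metrics on expanding domains. Our regularization of the volume form follows \cite{CGP,GP}. From Guenancia and P\u aun \cite{GP} we also take the use of small powers of $|s_j|$, of the quasi-plurisubharmonicity of the weights, and of branched covers. Other proofs of the conical Laplacian estimate are in \cite{DS} and in \cite{Yao}, where local model metrics are used. The regularity statement in Section \ref{regsect} is of a known type \cite{GP,CW,LS,HTW}. We include a proof so that the argument does not rest on any conical theory. It combines Tian's energy decay method \cite{Tian} with a mean value argument as in \cite{LLZ} and with the spectrum of the link, as in \cite{dBE}.

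Section \ref{prelimsect} contains the definitions, the quoted results and a lemma on potentials. Section \ref{proofsect} proves Theorem \ref{main}, except for the H\"older regularity along $E$. That is a local matter and occupies Section \ref{regsect}.

\section{Analytic preliminaries}\label{prelimsect}

\subsection{The flat local model}\label{modelsect}
On $\C^n$, with the divisor $D=\{z_1\cdots z_d=0\}$, write $z_j=r_j^{1/\beta_j}e^{i\theta_j}$ for $j\le d$. Put
\[
w_j=r_je^{i\beta_j\theta_j},\quad e_j=e^{-i\beta_j\theta_j}dw_j\quad(j\le d),\qquad w_j=z_j,\quad e_j=dz_j\quad(j>d).
\]
For $j\le d$ the function $w_j=z_j^{\beta_j}$ is multivalued, while the form $e_j=dr_j+i\beta_jr_jd\theta_j$ is single-valued. The model metric is $\omega_{(\beta)}=\frac i2\sum_jdw_j\wedge d\bar w_j$, and $C^\alpha$ refers to its distance function.

Following Donaldson \cite{Don} and \cite{dBS}, a real function $\varphi$ is $C^{2,\alpha}$ if $\varphi$ and the coefficients of $\partial\varphi$ and $dd^c\varphi$ in the frame $(e_j)$ are $C^\alpha$, and if, for $j\le d<k$, the coefficients of $e_j$ and $e_j\wedge\bar e_k$ vanish on $\{z_j=0\}$.

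\begin{definition}\label{conedef}
A smooth K\"ahler metric $\omega$ on $X\setminus E$ has \emph{cone angle $2\pi\beta_j$ along each $E_j$} if every point of $E$ is the centre of holomorphic coordinates in which, after renumbering, $E=D$ and $E_j=\{z_j=0\}$, the metric $\omega$ is uniformly equivalent to $\omega_{(\beta)}$, and $\omega=dd^c\varphi$ with $\varphi\in C^{2,\alpha}$ for some $\alpha>0$. The class of $\omega$ is that of the closed current defined by these potentials.
\end{definition}

\subsection{Elliptic theory}
For a K\"ahler form $\omega=\frac i2g_{j\bar k}dz_j\wedge d\bar z_k$ we put $\Delta_\omega=\tr_\omega dd^c$. Differentiating $\log\det g$ twice, and using $\partial_jg_{p\bar q}=\partial_pg_{j\bar q}$, gives the standard identity
\begin{equation}\label{identity}
\Delta_\omega g_{j\bar k}=(\log\det g)_{j\bar k}+\langle T_j,T_k\rangle_\omega,\qquad (T_j)_{p\bar q}=\partial_pg_{j\bar q}.
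\end{equation}

\begin{theorem}[{Guan--Li \cite[Theorem 1.1]{GL}}]\label{dirichlet}
Let $(M,\hat\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$ with nonempty smooth boundary, and let $\nu$ be a smooth positive volume form with $\nu\le\hat\omega^n$. Then there is $u\in C^\infty(M)$, vanishing on $\partial M$, such that $\hat\omega+dd^cu>0$ and $(\hat\omega+dd^cu)^n=\nu$.
\end{theorem}

\begin{theorem}[{Savin \cite[Theorem 1.1]{Savin}}]\label{savin}
There are $c_0>0$ and $\alpha'\in(0,1)$, depending only on $n$, with the following property. If $r^2+v$ is smooth and plurisubharmonic on $B_1\subset\C^n$, $\det(\delta_{jk}+v_{j\bar k})=1$ and $|v|\le c_0$, then $\|v\|_{C^{2,\alpha'}(B_{1/2})}\le1$.
\end{theorem}

This is Savin's theorem for the operator equal to $\det(\delta_{jk}+v_{j\bar k})^{1/n}-1$ where the matrix is semipositive and to $-1$ elsewhere; compare \cite{Wang}. The usual Schauder estimates then bound all derivatives of $v$ on $B_{1/3}$. Now $v$ solves the linear equation $a^{j\bar k}v_{j\bar k}=0$, where $a=\int_0^1(\delta_{jk}+tv_{j\bar k})^{-1}dt$. A second application of the Schauder estimates gives
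\begin{equation}\label{small}
|\nabla^kv(0)|\le C_k\sup_{B_1}|v|\qquad(k\ge0).
\end{equation}

We use the Evans-Krylov estimate in the following form \cite[Chapter 2, \S4]{Siu}. If $\varphi$ is smooth and plurisubharmonic and $\det(\varphi_{j\bar k})=e^f$, then bounds on $\varphi$, on $dd^c\varphi$, and on $f$ and its derivatives give interior bounds on all derivatives of $\varphi$.

In Section \ref{regsect} we also need the De Giorgi-Nash-Moser theory \cite[Theorems 8.17, 8.18, 8.22]{GT}. For a uniformly elliptic operator in divergence form with bounded measurable coefficients, $W^{1,2}$ solutions are continuous. For $f\ge0$ in $W^{1,2}(B_{4t})$,
\begin{equation}\label{moser}
t^{-2n}\!\int_{B_{2t}}f\le C\inf_{B_t}f\ \ \text{(supersolutions)},\qquad
\sup_{B_t}f^2\le Ct^{-2n}\!\int_{B_{2t}}f^2\ \ \text{(subsolutions)}.
\end{equation}

\subsection{Global potentials}

\begin{lemma}\label{potential}
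Let $\omega$ be a closed positive $(1,1)$-current on $X$ that is smooth off $E$. There is a $\Gamma$-invariant plurisubharmonic function $\Phi$ on $\C^n$ with $dd^c\Phi=\omega$ away from the origin. Moreover, there are constants $a_j$, depending only on the class $[\omega]$, such that near any point of $E$ the function $\Phi-\sum_{j\le d}a_j\log|z_j|^2$ is a local potential of $\omega$.
\end{lemma}

\begin{proof}
Since $n\ge2$, the pull-back of $\omega$ to $\C^n\setminus\{0\}$ extends as a closed positive current across the origin \cite{Harvey}. Take a potential on $\C^n$ and average it over $\Gamma$. The resulting function $\Phi$ is bounded above near $E$, so it extends to a plurisubharmonic function on $X$. The current $dd^c\Phi-\omega$ is closed, of order zero and supported on $E$. It therefore equals $\pi\sum_ja_j[E_j]$ for some constants $a_j$ \cite[III.2.14]{Dem}. The Poincar\'e-Lelong formula gives the local statement.

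In cohomology, $[\omega]=-\pi\sum_ja_j[E_j]$. The classes $[E_j]$ are linearly independent, by the exact sequence
\[
H^1(X\setminus E,\R)\to H^2(X,X\setminus E;\R)=\textstyle\bigoplus_j\R\,E_j\to H^2(X,\R),
\]
whose first term vanishes because $X\setminus E$ has finite fundamental group.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

Fix a smooth K\"ahler form $\eta$ in the given class, and let $P$ be its potential from Lemma \ref{potential}. A \emph{chart} will be a holomorphic coordinate system, defined near the closed unit ball, in which $E=\{z_1\cdots z_d=0\}$ with $0\le d\le n$. In each chart we renumber the components so that $E_j=\{z_j=0\}$ for $j\le d$. The positive constants $c$ and $C$ may depend on the chart, but not on the small parameter $\e>0$.

\subsection{Regularized volume forms}
Choose the Hermitian metrics so that $|s_j|\le1$, with equality on $\{r\ge1\}$. Set
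\[
\rho_j=(1-\e)|s_j|^2+\e,\qquad \mu_\e=\mu\prod_{j=1}^N\bigl(|s_j|^2/\rho_j\bigr)^{1-\beta_j}.
\]
Then $\mu_\e$ is a smooth positive volume form on $X$, and $\mu_\e\le\mu$ with equality on $\{r\ge1\}$. In a chart, put
\[
\lambda_j=\rho_j^{1-\beta_j}\quad(j\le d),\qquad\lambda_j=1\quad(j>d),\qquad
\model=\frac i2\sum_{j=1}^n\frac{dz_j\wedge d\bar z_j}{\lambda_j}.
\]
We have $\eta\le C\model$, and the function $\log(\mu_\e/\model^n)$ has uniformly bounded derivatives of all orders. The forms $\model$ of two charts are uniformly equivalent on their overlap. Indeed, another equation $fz_j$ of $E_j$ has differential $f\,dz_j+z_j\,df$, and $|z_j|^2\le C\lambda_j$.

\begin{lemma}\label{weights}
Fix $0<\gamma<\min_j\beta_j$. In a chart, for $j\le d$ and $k\ne j$,
\[
dd^c\log\rho_j\ge-C\eta,\qquad|(\log\rho_j)_{k\bar k}|\le C,\qquad
dd^c\rho_j^\gamma\ge c\,\rho_j^{\gamma-1}\,i\,dz_j\wedge d\bar z_j-C\eta .
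\]
\end{lemma}

\begin{proof}
Write $\rho_j=e^\ell+\e$, where $\ell-\log|z_j|^2$ is smooth with uniform bounds. Put $t=e^\ell/\rho_j\in[0,1]$ and $\Theta=\frac i2\partial\ell\wedge\bar\partial\ell\ge0$. Off $E_j$ the form $dd^c\ell$ is bounded, and
\[
dd^c\log\rho_j=t\,dd^c\ell+t(1-t)\Theta,\qquad
dd^c\rho_j^\gamma=\gamma\rho_j^\gamma\bigl(t\,dd^c\ell+t(1-t+\gamma t)\Theta\bigr).
\]
The form $\partial\ell-dz_j/z_j$ is bounded too. Hence $\Theta_{k\bar k}\le C$ and $e^\ell\Theta\ge c\,i\,dz_j\wedge d\bar z_j-Ce^\ell\eta$. Since $1-t+\gamma t\ge\gamma$ and $e^\ell\le\rho_j\le1$, the three inequalities follow.
\end{proof}

\subsection{Reference metrics}
For $a>0$ consider Calabi's radial potential \cite{Calabi},
\[
F=r^2-\int_{r^2}^\infty\Bigl((1+a^ns^{-n})^{1/n}-1\Bigr)ds .
\]
Its complex Hessian has the eigenvalue $\kappa=(1+a^nr^{-2n})^{1/n}$ with multiplicity $n-1$, and the remaining eigenvalue is $\kappa^{1-n}$. So $dd^cF$ is K\"ahler on $X\setminus E$ and $(dd^cF)^n=\mu$. Also $r^2-Cr^{2-2n}\le F\le r^2$ for $r\ge1$, and $F=a\log r^2+O(1)$ for $r\le1$.

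Choose $\Gamma$-invariant homogeneous polynomials, of a common degree $p>0$, whose only common zero is the origin. They vanish on $E$, so $r^p\le C|z_1\cdots z_d|$ in every chart. We fix $a>p\max_j|a_j|$. By Lemma \ref{potential},
\begin{equation}\label{pole}
P-F\to+\infty\quad\text{as }r\to0 .
\end{equation}

\begin{lemma}\label{reference}
For small $\e$ there are functions $\Psi_\e$ on $X\setminus E$, equal to $F$ on $\{r\ge1\}$, such that $\Psi_\e-P$ is smooth on $X$ and uniformly bounded on $\{r\le1\}$. The form $\hat\omega_\e=\eta+dd^c(\Psi_\e-P)$ is K\"ahler and satisfies
\[
\hat\omega_\e^n\ge\mu_\e\ \text{ on }X,\qquad\hat\omega_\e\ge c\,\model\ \text{ in each chart.}
\]
\end{lemma}

\begin{proof}
Let $P_\e=P+\delta\sum_j\rho_j^\gamma$ and $\eta_\e=\eta+\delta\sum_jdd^c\rho_j^\gamma$. By Lemma \ref{weights} we can fix $\delta>0$ so that, in each chart,
\[
\eta_\e\ge\tfrac12\eta+c\sum_{j\le d}\rho_j^{\gamma-1}\,i\,dz_j\wedge d\bar z_j .
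\]
Hence $\eta_\e\ge c\,\model$, and $\eta_\e^n\ge c\prod_{j=1}^N\rho_j^{\gamma-\beta_j}\mu_\e$ on $\{r\le1\}$. The product is large when $r$ and $\e$ are small. So there is $r_0\in(0,1)$ such that $\eta_\e^n\ge\mu_\e$ on $\{r\le r_0\}$ for all small $\e$.

Fix a constant $b$ with $P_\e-b-F<-1$ near $\{r=r_0\}$ for all $\e$. Fix also a smooth convex function $h$ with $h(t)=0$ for $t\le-1$ and $h(t)=t$ for $t\ge1$. Define
\[
\Psi_\e=F+h(P_\e-b-F)\ \text{ on }\{r\le r_0\},\qquad\Psi_\e=F\ \text{ on }\{r\ge r_0\}.
\]
By \eqref{pole}, $\Psi_\e=P_\e-b$ on a neighbourhood of $E$ that does not depend on $\e$. There $\hat\omega_\e=\eta_\e$. On the rest of $\{r\le r_0\}$ we have $\hat\omega_\e\ge h'\eta_\e+(1-h')dd^cF$ with $0\le h'\le1$. This gives the lower bound by $c\,\model$. It also gives $\hat\omega_\e^n\ge\mu_\e$, because $\det^{1/n}$ is concave and $(dd^cF)^n=\mu\ge\mu_\e$.
\end{proof}

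\subsection{Dirichlet problems}
Let $R=1/\e$ and $X_R=\{r\le R\}\subset X$. By Theorem \ref{dirichlet} there is a smooth function $u_\e$ on $X_R$ with
\[
\omega_\e:=\hat\omega_\e+dd^cu_\e>0,\qquad\omega_\e^n=\mu_\e,\qquad u_\e|_{\partial X_R}=0 .
\]
Put $\Phi_\e=\Psi_\e+u_\e$, so that $\omega_\e=dd^c\Phi_\e$ off $E$.

\begin{proposition}\label{apriori}
There is $R_0\ge2$ such that, for all small $\e$:
\begin{enumerate}
\item[(a)] $0\le u_\e\le C$ on $X_R$, and $|\Phi_\e-r^2|\le Cr^{2-2n}$ for $1\le r\le R$;
\item[(b)] $|\nabla^k_{g_C}(\Phi_\e-r^2)|\le C_kr^{2-2n-k}$ for $R_0\le r\le R/2$ and all $k\ge0$;
\item[(c)] $c\,\model\le\omega_\e\le C\model$ in each chart, at the points with $r\le R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the subscript from $u_\e$ and $\omega_\e$, and treat the three claims in turn.

\smallskip\noindent$\bullet$ \emph{Barriers.}
Since $\hat\omega_\e^n\ge\omega^n$, the inequality of arithmetic and geometric means gives $\Delta_\omega u=n-\tr_\omega\hat\omega_\e\le0$. So $u\ge0$.

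For the upper bound, regard $\Phi_\e$ as a function on the Euclidean ball of radius $R$. It is bounded above near the origin, hence plurisubharmonic on the whole ball. Thus $\Delta_{\omega_C}\Phi_\e\ge0$ everywhere. Where $r>1$ we have $\omega^n=\omega_C^n$, and the same inequality of means gives $\Delta_{\omega_C}\Phi_\e\ge n$. The function
\[
H=r^2+\frac{r^{2-2n}}{n-1}\quad(r\ge1),\qquad H=\frac n{n-1}\quad(r\le1)
\]
is $C^{1,1}$, and $\Delta_{\omega_C}H$ equals $n$ for $r>1$ and $0$ for $r<1$. So $\Phi_\e-H$ is subharmonic, and on $\{r=R\}$ it equals $F-H\le0$. We conclude that
\[
F\le\Phi_\e\le H\qquad(1\le r\le R).
\]
On $X_1$ the smooth function $\Phi_\e-P$ satisfies $\Delta_\eta(\Phi_\e-P)\ge-n$, and it is at most $C$ on the boundary. It is therefore at most $C+f$, where $f$ is the fixed solution of $\Delta_\eta f=-n$ on $X_1$ with zero boundary values. This proves (a).

\smallskip\noindent$\bullet$ \emph{Decay.}
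For $x\in\C^n$ with $2\le|x|\le R/2$, put $s=|x|/2$ and $v(y)=s^{-2}(\Phi_\e-r^2)(x+sy)$ on the unit ball. Then $\det(\delta_{jk}+v_{j\bar k})=1$, and $|v|\le C|x|^{-2n}$ by (a). Choose $R_0$ with $CR_0^{-2n}\le c_0$. Then \eqref{small} gives (b).

\smallskip\noindent$\bullet$ \emph{Laplacian estimate.}
In a chart, let $g_{j\bar k}$ be the coefficients of $\omega$ and set $q_j=\lambda_jg_{j\bar j}$, so that $\sum_jq_j=\tr_{\model}\omega$. We claim that
\begin{equation}\label{key}
\Delta_\omega\log q_j\ge-C\tr_\omega\eta\qquad(1\le j\le n).
\end{equation}
By Cauchy-Schwarz, $|\partial g_{j\bar j}|_\omega^2\le g_{j\bar j}|T_j|_\omega^2$. Hence \eqref{identity} gives $\Delta_\omega\log g_{j\bar j}\ge(\log\det g)_{j\bar j}/g_{j\bar j}$. Up to a function with bounded derivatives, $\log\det g$ equals $-\sum_k\log\lambda_k$. By Lemma \ref{weights}, the terms with $k\ne j$ have bounded $\partial_j\partial_{\bar j}$ derivative, and $\zeta=dd^c\log\lambda_j+C\eta$ is semipositive for large $C$. Therefore
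\[
\Delta_\omega\log q_j\ge\Delta_\omega\log\lambda_j-\frac{(\log\lambda_j)_{j\bar j}+C}{g_{j\bar j}}
\ge\Bigl(\tr_\omega\zeta-\frac{\zeta_{j\bar j}}{g_{j\bar j}}\Bigr)-C\tr_\omega\eta-\frac C{g_{j\bar j}} .
\]
The bracket is nonnegative because $\zeta\le(\tr_\omega\zeta)\,\omega$. In the same way $1/g_{j\bar j}\le C\tr_\omega\eta$. This proves \eqref{key}.

Take finitely many charts whose balls $\{|z|<1/2\}$ cover $X_{R_0}$. There is $L>0$, independent of $\e$, such that the functions $\max_j\log q_j$ of any two of these charts differ by at most $L$ on the overlap. For a constant $A$ to be chosen, maximize
\[
W=\log q_j-2L|z|^2-Au
\]
over all these charts, all $j$, and all points of $X_{R_0}$ with $|z|\le1$. Let the maximum occur at the point $x$. Then $|z(x)|<1$: otherwise a chart in which $|z(x)|<1/2$ would give a value larger by at least $L/2$.

If $r(x)=R_0$, then $q_j(x)\le C$ by (b). If $r(x)<R_0$, then $x$ is an interior maximum. By \eqref{key} and Lemma \ref{reference}, at $x$ we have
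\[
0\ge\Delta_\omega W\ge-C\tr_\omega\eta+A\tr_\omega\hat\omega_\e-An\ge\tr_\omega\model-An
\]
once $A$ is fixed large enough. Since $\omega^n/\model^n$ is bounded,
\[
q_j(x)\le\tr_{\model}\omega\le C(\tr_\omega\model)^{n-1}\le C .
\]
As $u$ is bounded, in both cases $W\le C$, and so $\omega\le C\model$ on $X_{R_0}$. The opposite inequality follows from the lower bound for $\omega^n/\model^n$.
\end{proof}

By Proposition \ref{apriori} and the Evans-Krylov estimate, $\Phi_\e$ converges along a sequence $\e\to0$ to a function $\Phi$, smoothly on compact subsets of $X\setminus E$. The K\"ahler form $\omega=dd^c\Phi$ satisfies $\omega^n=\mu$, so it is Ricci-flat. It satisfies \eqref{decay} by (b), and it is uniformly equivalent to $\omega_{(\beta)}$ near each point of $E$ by (c). By (a), $\Phi-P$ is locally bounded on $X$. Hence $\omega=\eta+dd^c(\Phi-P)$ has bounded local potentials and lies in the class $[\eta]$. Proposition \ref{regularity} below shows that these potentials are $C^{2,\alpha}$ for all $\alpha<\alpha_0$. This proves existence.

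\subsection{Uniqueness}
Let $\omega'$ be another metric as in the theorem, in the same class. The function $\log(\omega'^n/\mu)$ is pluriharmonic on $\C^n\setminus\{0\}$ and tends to zero at infinity. It therefore vanishes on every complex line that misses the origin, and so $\omega'^n=\mu$.

Let $\Phi'$ be a potential of $\omega'$ given by Lemma \ref{potential}, and put $v=\Phi'-r^2$. We first arrange that $v\to0$ at infinity. The Euclidean Laplacian of $v$ is a signed measure on $\C^n$ with density $O(r^{-2n})$ at infinity. So its Newtonian potential $v_0$ is $\Gamma$-invariant and tends to zero at infinity, and $f=v-v_0$ is harmonic. If $\chi$ is a radial bump function of integral one, then
\[
f_{j\bar k}=f_{j\bar k}*\chi=v_{j\bar k}*\chi-v_0*\chi_{j\bar k}\to0\quad\text{at infinity.}
\]
Thus the harmonic functions $f_{j\bar k}$ vanish, and we may replace $\Phi'$ by $\Phi'-f=r^2+v_0$.

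Now $\Phi'-\Phi$ tends to zero at infinity. It is bounded near the origin, since $\omega$ and $\omega'$ have bounded local potentials and the same constants $a_j$. Moreover $\Delta_\omega(\Phi'-\Phi)=\tr_\omega\omega'-n\ge0$. For $\tau>0$ the function $\Phi'-\Phi+\tau\log(r/R)$ is $\omega$-subharmonic on $\{0<r\le R\}$ and tends to $-\infty$ at the origin. So it is at most $\sup_{r=R}(\Phi'-\Phi)$. Letting $\tau\to0$ and then $R\to\infty$ gives $\Phi'\le\Phi$. By symmetry $\Phi'=\Phi$.

\section{H\"older regularity along the divisor}\label{regsect}

This section is local and independent of Section \ref{proofsect}. We use the notation of Section \ref{modelsect}, with $d\ge1$ and rational $\beta_j\in(0,1)$.

\begin{proposition}\label{regularity}
Let $\varphi$ be a bounded function near $0\in\C^n$, smooth off $D$. Suppose that $\omega=dd^c\varphi$ is Ricci-flat and uniformly equivalent to $\omega_{(\beta)}$. Then, after multiplying $z_1$ by a nonvanishing holomorphic function, $\varphi$ is $C^{2,\alpha}$ near $0$ for every $0<\alpha<\alpha_0$.
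\end{proposition}

\subsection{Reductions}
The function $\log(\omega^n/\omega_{(\beta)}^n)$ is bounded and pluriharmonic off $D$. So it equals $\log|f|^2$ for a nonvanishing holomorphic function $f=\sum_kf_k(z_2,\dots,z_n)z_1^k$. Replace $z_1$ by
\[
z_1\Bigl(\sum_k\frac{\beta_1}{\beta_1+k}f_kz_1^k\Bigr)^{1/\beta_1}.
\]
This multiplies $dw_1\wedge\dots\wedge dw_n$ by $f$, so now $\omega^n=\omega_{(\beta)}^n$.

Choose an integer $m\ge1$ with all $m\beta_j\in\Z$, and let each angle $\theta_j$ range over $\R/2\pi m\Z$. This gives a branched cover $Y$ of the model, on which the $w_j$ are single-valued. It is the product of $\C^{n-d}$ with $d$ flat cones of angles $2\pi m\beta_j\ge2\pi$. The coordinates $r_je^{i\theta_j/m}$ make $Y$ bi-Lipschitz to $\R^{2n}$. In them $\Delta_\omega$ is uniformly elliptic and in divergence form, with bounded measurable coefficients. We work on a small ball about the vertex of $Y$, and shrink it when necessary.

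Subscripts on $\varphi$ now denote derivatives in $w$. The matrix $G=(\varphi_{j\bar k})$ is uniformly positive and bounded, and $\det G=1$. Differentiating this equation and using \eqref{identity}, we find that off $D$
\begin{equation}\label{system}
\Delta_\omega\varphi_j=0,\qquad\Delta_\omega G\ge0\ \text{ as a Hermitian matrix},\qquad|\Delta_\omega G|\le C|\nabla G|^2 .
\end{equation}

Let $\tau_j$ be the rotation $\theta_j\mapsto\theta_j+2\pi$. Say that a function $f$ has \emph{type} $\sigma\in\{-1,0,1\}^d$ if $f\circ\tau_j=e^{2\pi i\sigma_j\beta_j}f$ for all $j$. Each $\varphi_j$ and each $\varphi_{j\bar k}$ has a type. A continuous function of type $\sigma$ vanishes on $\{r_j=0\}$ whenever $\sigma_j\ne0$, because $\tau_j$ fixes that set pointwise.

Since $D$ has real codimension two, there are logarithmic cut-off functions $0\le\chi_l\le1$ that vanish near $D$, tend to $1$ off $D$, and satisfy $\int|\nabla\chi_l|^2\to0$. Suppose $f$ is bounded and $\Delta_\omega f\ge0$ off $D$. Adding a constant, we may assume $f\ge0$. For a test function $\xi$, integration by parts gives
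\[
\int(\xi\chi_l)^2|\nabla f|^2\le C\int f^2|\nabla(\xi\chi_l)|^2\le C .
\]
So $f\in W^{1,2}_{loc}$, and the same cut-offs show that $f$ is a weak subsolution across $D$. More generally, if $f\in W^{1,2}$ and $\Delta_\omega f$ is integrable off $D$, they justify integration by parts against any bounded function in $W^{1,2}_0$.

\subsection{Continuity}

\begin{lemma}\label{continuity}
The vector-valued function $V=(G,\varphi_1,\dots,\varphi_n)$ lies in $W^{1,2}_{loc}$ and extends continuously across $D$.
\end{lemma}

\begin{proof}
For $\xi\in\C^n$, the function $f=\sum\varphi_{j\bar k}\xi_j\bar\xi_k$ is a bounded subsolution by \eqref{system}. The entries of $G$ are linear combinations of such functions, so $G\in W^{1,2}_{loc}$. Fix a point $x$, let $B_t$ denote coordinate balls about $x$, and put $M(t)=\sup_{B_t}f$. By \eqref{moser},
\[
t^{-2n}\int_{B_{2t}}(M(4t)-f)\le C\bigl(M(4t)-M(t)\bigr)\to0\qquad(t\to0).
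\]
Hence there is a matrix $A$ such that the mean of $|G-A|$ over $B_t$ tends to zero. Necessarily $A>0$ and $\det A=1$. The function $\tr(A^{-1}G)-n$ is a bounded nonnegative subsolution whose means tend to zero. By \eqref{moser} it tends to zero at $x$. Since $\det(A^{-1}G)=1$, the equality case of the inequality of means forces $G\to A$ at $x$.

Next we show that $\varphi_j$ is bounded. Fix all coordinates except $z=z_j$, away from the other components of $D$. Write $\beta=\beta_j$, or $\beta=1$ if $j>d$. On the resulting disc $\varphi$ is bounded and $|\varphi_{z\bar z}|\le C|z|^{2\beta-2}$. So $\varphi$ is the sum of the Newtonian potential of $\varphi_{z\bar z}$ and a bounded harmonic function. If $\beta=1$, this bounds $\varphi_z$ on a smaller disc. If $\beta<1$, it gives
\[
|\varphi_z|\le C+C\int_{\C}\frac{|\zeta|^{\beta-2}}{|\zeta-z|}\,dA(\zeta)\le C|z|^{\beta-1}
\]
by scaling. In both cases $|\varphi_j|\le C$. By \eqref{system}, $\varphi_j$ is then a weak solution across $D$, and hence continuous.
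\end{proof}

\subsection{Energy decay}
For $J\subset\{1,\dots,d\}$, let $Y_J$ be the product of $\C^{n-|J|}$ with the cone factors of $Y$ indexed by $J$. On $Y_J$, types refer to the rotations $\tau_j$ with $j\in J$.

\begin{lemma}\label{harmonic}
Let $h\in W^{1,2}$ be a harmonic function of type $\sigma$ on a ball about the vertex of $Y_J$. Then $t^{2-2n-2\alpha_0}\int_{B_t}|\nabla h|^2$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
The link $S$ of $Y_J$ is bi-Lipschitz to a round sphere, so its Laplacian has discrete spectrum. Expand $h$ into terms $s^\kappa f$, where $s$ is the distance to the vertex, $\kappa\ge0$, and $f$ is an eigenfunction of type $\sigma$ with eigenvalue $\kappa(\kappa+2n-2)$. These terms are orthogonal for the Dirichlet integral on every $B_t$. So it suffices to prove that $\kappa=0$ or $\kappa\ge\alpha_0$.

The rotations in the $\theta_j$ commute with the Laplacian. We may thus assume that $\partial_{\theta_j}f=i(k_j+\sigma_j\beta_j)f$ with $k_j\in\Z$, for all $j\in J$. Each number $\nu_j=|k_j/\beta_j+\sigma_j|$ is either zero or at least $\alpha_0$.

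If all $\nu_j$ vanish, then $f$ does not depend on the angles. On such functions the Dirichlet form and the measure of $S$ are a common multiple of those of the round sphere. So $f$ is a spherical harmonic and $\kappa$ is an integer.

Suppose instead that some $\nu=\nu_j$ is positive. On $S\setminus D$ the positive function $p=r_j^\nu$ satisfies $-\Delta_Sp+\nu^2r_j^{-2}p=\nu(\nu+2n-2)p$. For real $\psi$ with compact support in $S\setminus D$, this gives
\[
\int_S\Bigl(|\nabla\psi|^2+\frac{\nu^2\psi^2}{r_j^2}-\nu(\nu+2n-2)\psi^2\Bigr)=\int_Sp^2|\nabla(\psi/p)|^2\ge0 .
\]
By truncation and cut-off, the left side is also nonnegative for $\psi=|f|$. Since $|f|$ does not depend on $\theta_j$, we have $|\nabla f|^2\ge|\nabla|f||^2+\nu^2r_j^{-2}|f|^2$. It follows that $\kappa\ge\nu\ge\alpha_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regularity}]
Write $I(x,t)=\int_{B(x,t)}|\nabla V|^2$, where $B(x,t)$ is a metric ball in $Y$. Call $B(x,t)$ \emph{conical} if $t\le r_j(x)$ for every $j\le d$ with $r_j(x)\ne0$. We proceed in three steps.

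\smallskip\noindent$\bullet$ \emph{Conical balls.}
A conical ball is a ball about the vertex of $Y_J$, where $J=\{j:r_j(x)=0\}$. Let $A=G(x)$. By the types of the entries of $G$, we have $A_{j\bar k}=0$ for $j\in J$ and $k\ne j$. So the flat metric $g_A=\sum A_{j\bar k}dw_jd\bar w_k$ is isometric to that of $Y_J$, by a map that commutes with the rotations. It is uniformly equivalent to $\omega$ and has the same volume form.

Let $B'$ be a $g_A$-ball about $x$ with $B(x,ct)\subset B'\subset B(x,t)$. Let $h$ be the $g_A$-harmonic function on $B'$ with $V-h\in W^{1,2}_0(B')$. By uniqueness, the components of $h$ have the same types as those of $V$. By the maximum principle $|V-h|\le C\delta(t)$, where $\delta$ is a modulus of continuity of $V$. Since $h$ is harmonic,
\[
\int_{B'}|\nabla(V-h)|_A^2=\int_{B'}\langle\nabla V,\nabla(V-h)\rangle_A\le C\delta(t)I(x,t).
\]
For the inequality, note first that $\int|\nabla(V-h)|_A^2\le\int|\nabla V|_A^2$, so replacing $g_A$ by $\omega$ in the middle integral costs at most $C\delta(t)I(x,t)$. Then integrate by parts and use $|\Delta_\omega V|\le C|\nabla V|^2$, which follows from \eqref{system}. Together with Lemma \ref{harmonic}, this gives
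\[
I(x,\vartheta t)\le C\bigl(\vartheta^{2n-2+2\alpha_0}+\delta(t)\bigr)I(x,t)\qquad(0<\vartheta<1).
\]
Fix $\alpha<\alpha_0$. Choose first $\vartheta$ and then $t_0$ so small that the factor on the right is at most $\vartheta^{2n-2+2\alpha}$ for $t\le2t_0$. By iteration, $\mathcal E(x,t)=t^{2-2n-2\alpha}I(x,t)$ satisfies
\begin{equation}\label{iterate}
\mathcal E(x,t')\le C\,\mathcal E(x,t)\qquad\text{if $t'\le t\le2t_0$ and $B(x,t)$ is conical.}
\end{equation}

\smallskip\noindent$\bullet$ \emph{All balls.}
We claim that $\mathcal E(x,t)\le C$ for all $x$ near the vertex and $t\le2t_0$. For $t\ge t_0$ this is clear. For smaller $t$ we use induction on the number of $j\le d$ with $r_j(x)\ne0$. If there are none, every ball about $x$ is conical and \eqref{iterate} applies. Otherwise let $s=r_j(x)$ be the smallest nonzero value, and let $x'$ be obtained from $x$ by setting $r_j=0$. For $s\le t\le t_0$ we have $B(x,t)\subset B(x',2t)$, and the inductive hypothesis applies. The remaining radii are covered by \eqref{iterate}, applied to the conical ball of radius $\min\{s,t_0\}$. By Morrey's lemma \cite[Theorem 7.19]{GT}, the claim implies that $V$ is $C^\alpha$ on $Y$ near the vertex.

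\smallskip\noindent$\bullet$ \emph{The frame $(e_j)$.}
Each coefficient of $\partial\varphi$ or $dd^c\varphi$ in this frame is, up to a constant, $f\prod_je^{-i\sigma_j\beta_j\theta_j}$, where $f$ is a component of $V$ of type $\sigma$. If $\sigma_j\ne0$, then $f$ vanishes on $\{r_j=0\}$, and so $|f|\le Cr_j^\alpha$. The values of $e^{i\beta_j\theta_j}=w_j/|w_j|$ at $x$ and $y$ differ by at most
\[
2\min\{1,d(x,y)/r_j(x)\}\le2\bigl(d(x,y)/r_j(x)\bigr)^\alpha .
\]
Thus the coefficient is $C^\alpha$ and vanishes where required. It is invariant under the $\tau_j$, so it descends to a $C^\alpha$ function on the model. Finally, $\varphi$ itself is Lipschitz because the $\varphi_j$ are bounded.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The argument also allows $\beta_j=1$ for some or all $j$. Away from the other components of $E$, the forms $\mu_\e$ are then uniformly smooth across $E_j$, so the limit is smooth there. In Section \ref{regsect} one omits such components from $D$. This covers the minimal resolution of every isolated quotient surface singularity, as in \cite[Corollary 1]{dBS}.
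\end{remark}

\end{document}
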